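\documentclass[journal]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}_f}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Finite-Difference Proof That a Stable\\ Homogeneous Cubic Vector
Field\\ Has No Polynomial Lyapunov Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu and Fitzsimmons found a planar homogeneous cubic vector field that is
globally asymptotically stable but has neither a homogeneous polynomial
Lyapunov function nor a local real-analytic one.  We give a short elementary
proof of their theorem.  Along a single orbit, the Lyapunov inequality shows
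that a homogeneous candidate is at most its value at $(1,-1)$ on the whole
segment from $(6,12)$ to $(12,6)$.  One finite difference along that segment
shows that this is impossible in every degree.  The proof needs no
factorisation, Fourier analysis, or complex numbers, and it is unaffected by
small changes in all eight coefficients of the field.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\IEEEPARstart{A}{polynomial} Lyapunov function certifies stability by finitely
many coefficients, and the search for one of a given degree can be automated.
It is therefore useful to know which stable systems have such a certificate.
The question is related to Arnold's problem on the decidability of stability
\cite{arnold}, which was recently answered in the negative for global
asymptotic stability of homogeneous polynomial vector fields
\cite{shevchenko}.

An asymptotically stable homogeneous polynomial vector field always has a
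homogeneous Lyapunov function \cite{rosier}, and even a rational one
\cite{aekRational}.  Ahmadi conjectured that a homogeneous polynomial can
always be used \cite{ahmadi}; see also \cite{ahmadiParrilo}.  Stable systems
without polynomial Lyapunov functions were known
\cite{bacciottiRosier,akp,aekLocal}, but none of them was homogeneous.

Liu and Fitzsimmons refuted the conjecture with a planar cubic field
\cite{lf}.  Their proof, the only one we know of, restricts a candidate to the
unit circle and applies the Fej\'er--Riesz factorisation.  Expanding the
logarithm of each factor bounds a Fourier coefficient of the logarithmic
derivative, and the Lyapunov inequality gives a conflicting bound.  Since this
requires a strictly positive candidate, the real-analytic case needs a further
argument to exclude zeros of the lowest Taylor term.

This paper proves all four parts of their main theorem by a more direct route.
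If $P$ is a homogeneous polynomial of degree $m$, then $P(v)$ is the
coefficient of $t^m$ in $P(u+tv)$.  Hence $|P|$ must exceed $|P(v)|$ somewhere
on any sufficiently long segment parallel to $v$, provided $P(v)\neq0$.  Six
times the length of $v$ is enough, whatever the degree.  The orbit through
$v=(1,-1)$ swings outward around such a segment before it decays, so $P$ cannot
be a Lyapunov function.  The argument makes no assumption on the sign of $P$,
and the real-analytic case follows by taking one limit.

The vector field, its polar form, the function $H$ below, and the passage to
the lowest Taylor term are taken from \cite{lf}.  The estimate on segments is
classical: it is a weak form of Chebyshev's bound for the leading coefficient
of a polynomial \cite{rivlin}, and we prove it in a few lines.  Comparing the
values of a candidate along an orbit is also an established technique.  Ahmadi,
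Krstic, and Parrilo combined it with polynomial growth at infinity \cite{akp},
and Zhao, Zhao, and Gan combined it with zero counting to bound Lyapunov degrees
from below \cite{zzg}.  Our contribution is the observation that one orbit and
one segment exclude all degrees at once.

\section{Problem and Main Result}\label{sec:main}

Write $z=(x,y)\in\R^2$ and let $\norm{z}$ be the Euclidean norm.  The system of
\cite{lf} is $\dot z=f(z)$, where
\begin{equation}\label{eq:field}
    f(x,y)=
    \begin{pmatrix}
        4x^3-x^2y-6xy^2-y^3\\
        x^3+4x^2y+xy^2-6y^3
    \end{pmatrix}.
\end{equation}
The Lie derivative of a differentiable function $V$ is
$\Lie V=\nabla V\cdot f$.  We call $V$ \emph{homogeneous of degree $m$} if
$V(\lambda z)=\lambda^mV(z)$ for all $\lambda>0$, \emph{positive definite} if
it vanishes at the origin and is positive elsewhere, and \emph{radially
unbounded} if it tends to infinity with $\norm{z}$.

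\begin{theorem}[Liu and Fitzsimmons \cite{lf}]\label{thm:main}
The field \eqref{eq:field} has the following properties.
\begin{enumerate}
    \item Its equilibrium at the origin is globally asymptotically stable.

    \item The function given by $H(0)=0$ and
    \[
        H(z)=\norm{z}^2\exp\!\left(-\frac{10xy}{\norm{z}^2}\right)
        \qquad(z\neq0)
    \]
    is positive definite, radially unbounded, and homogeneous of degree two.
    It lies in $C^1(\R^2)\cap C^\infty(\R^2\setminus\{0\})$, and
    $\Lie H(z)=-2\norm{z}^2H(z)<0$ for $z\neq0$.

    \item The inequality $\Lie P\leq0$ fails for every positive definite
    homogeneous polynomial $P$.

    \item No function $V$ that is real-analytic near the origin satisfies
    $V(0)=0$ together with $V>0$ and $\Lie V\leq0$ on a punctured disk
    $0<\norm{z}<\rho$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:proof}.  Items (1) and (2) are checked in
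Subsection~\ref{sec:stability}.  Subsection~\ref{sec:segments} gives the
estimate on segments, and Subsections~\ref{sec:polynomial}
and~\ref{sec:analytic} deduce items (3) and (4).  Section~\ref{sec:remarks}
contains two remarks that the proof does not use.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Global Asymptotic Stability}\label{sec:stability}

The field splits into a radial and a rotational part,
\[
    f(x,y)=(4x^2-6y^2)\,(x,y)+(x^2+y^2)\,(-y,x).
\]
In polar coordinates $z=r(\cos\theta,\sin\theta)$, the system is therefore
\begin{equation}\label{eq:polar}
    \dot r=r^3(5\cos2\theta-1),\qquad \dot\theta=r^2.
\end{equation}
The function $H=r^2\e^{-5\sin2\theta}$ is homogeneous of degree two and smooth
for $r>0$.  It lies between $\e^{-5}r^2$ and $\e^5r^2$, so it is positive
definite, radially unbounded, and differentiable at the origin with gradient
zero.  For $z\neq0$, the gradient is smooth and homogeneous of degree one, so
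it tends to zero as $z\to0$.  Thus $H\in C^1(\R^2)$.  By \eqref{eq:polar},
\[
    \frac{\Lie H}{H}=2r^2(5\cos2\theta-1)-10r^2\cos2\theta=-2r^2,
\]
which completes item (2).  Item (1) follows from Lyapunov's theorem: a positive
definite, radially unbounded $C^1$ function whose Lie derivative is negative
off the origin implies global asymptotic stability \cite[Thm.~4.2]{khalil}.

\subsection{Preliminaries on Polynomials Along Segments}\label{sec:segments}

\begin{lemma}[Segment bound]\label{lem:segment}
Let $P$ be a homogeneous polynomial of degree $m\geq1$ on $\R^2$.  For all
$u,v\in\R^2$,
\[
    \max_{0\leq t\leq6}|P(u+tv)|\geq(3/\e)^m\,|P(v)|.
\]
\end{lemma}

\begin{proof}
The polynomial $q(t)=P(u+tv)$ equals $P(v)t^m$ plus terms of lower degree.  Put
$h=6/m$.  The difference operator $q(t)\mapsto q(t+h)-q(t)$ sends $t^j$ to
$jht^{j-1}$ plus terms of lower degree.  Applying it $m$ times and setting
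$t=0$ gives
\begin{equation}\label{eq:difference}
    \sum_{k=0}^{m}(-1)^{m-k}\binom{m}{k}q(kh)=m!\,h^mP(v).
\end{equation}
The left side has absolute value at most $2^m\max_{[0,6]}|q|$.  On the right,
$m!\,h^m\geq(6/\e)^m$, because $\e^m\geq m^m/m!$.
\end{proof}

\subsection{Non-existence of Homogeneous Polynomial Lyapunov Functions}%
\label{sec:polynomial}

Item (3) is a special case of the next statement.

\begin{proposition}[Vanishing of homogeneous candidates]\label{prop:zero}
If $P$ is a homogeneous polynomial of degree $m\geq1$ and $\Lie P\leq0$ on
$\R^2$, then $P$ is identically zero.
\end{proposition}

\begin{proof}
Let $v=(1,-1)$ and $u=(6,12)$.  By \eqref{eq:polar}, the angle increases along
orbits and $\dd r/\dd\theta=r(5\cos2\theta-1)$.  The forward orbit of $v$ is
thus the spiral $\gamma(\theta)=R(\theta)(\cos\theta,\sin\theta)$,
$\theta\geq-\pi/4$, where
\[
    R(\theta)^2=2\exp\bigl(5+5\sin2\theta-2(\theta+\pi/4)\bigr).
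\]
Along it, $P$ is nonincreasing and tends to $P(0)=0$.  Hence
\begin{equation}\label{eq:orbit}
    0\leq P(\gamma(\theta))\leq P(v)\qquad(\theta\geq-\pi/4).
\end{equation}

Now take a point $z=u+tv=(6+t,12-t)$ with $0\leq t\leq6$, and let
$\theta\in(0,\pi/2)$ be its polar angle.  We have
\[
    \norm{z}^2=180-2t(6-t)\leq180,\quad xy=72+t(6-t)\geq72,
\]
so $\sin2\theta=2xy/\norm{z}^2\geq4/5$.  Also,
$\theta\leq\arctan2=\pi/4+\arctan(1/3)$, so $\theta+\pi/4<\pi/2+1/3<2$.  It
follows that
\begin{equation}\label{eq:inside}
    R(\theta)^2>2\e^{5+4-4}=2\e^5>180\geq\norm{z}^2.
\end{equation}
Thus $z=\lambda\gamma(\theta)$ with $0<\lambda<1$.  By homogeneity and
\eqref{eq:orbit},
\[
    0\leq P(u+tv)\leq P(v)\qquad(0\leq t\leq6).
\]

Lemma~\ref{lem:segment} now gives $(3/\e)^mP(v)\leq P(v)$.  Since $3>\e$ and
$P(v)\geq0$, we get $P(v)=0$.  By \eqref{eq:orbit}, $P$ vanishes on the spiral.
The spiral meets every ray from the origin, so $P$ vanishes everywhere.
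\end{proof}

\subsection{Non-existence of Local Real-Analytic Lyapunov Functions}%
\label{sec:analytic}

Assume that $V$ has the properties listed in item (4).  Being analytic and not
identically zero near the origin, $V$ has a lowest nonzero homogeneous Taylor
term $P$.  Its degree $m$ is positive because $V(0)=0$.  For fixed $z\neq0$, we
have $\nabla V(sz)=s^{m-1}\nabla P(z)+O(s^m)$ as $s\downarrow0$, and
$f(sz)=s^3f(z)$.  Therefore
\[
    \Lie P(z)=\lim_{s\downarrow0}s^{-m-2}\,\Lie V(sz)\leq0.
\]
Proposition~\ref{prop:zero} gives $P=0$, a contradiction.  This completes the
proof of Theorem~\ref{thm:main}.

\section{Further Remarks}\label{sec:remarks}

\subsection{Smooth Lyapunov Functions Are Flat}

Subsection~\ref{sec:analytic} uses analyticity and positivity only to produce a
nonzero Taylor term of positive degree.  The same limit therefore shows that if
$V$ is $C^\infty$ and $\Lie V\leq0$ near the origin, then every derivative of
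$V$ of positive order vanishes there.  The smooth Lyapunov function
$\exp(-1/H)$ of \cite[Sec.~IV-B]{lf} is an example.

\subsection{An Open Set of Counterexamples}

In \cite[Sec.~IV-D]{lf}, the Fourier method also yields an explicit region of
counterexamples in a two-parameter family.  That supplementary result is not
reproved here.  The segment argument gives a different kind of robustness, with
no explicit region but with all eight coefficients free.

\begin{proposition}[Perturbation of all coefficients]\label{prop:open}
Items (1), (3), and (4) of Theorem~\ref{thm:main} hold for every planar
homogeneous cubic polynomial vector field $g$ whose coefficients are
sufficiently close to those of $f$.
\end{proposition}

\begin{proof}
For $g$ near $f$, the function $\mathcal{L}_gH$ is negative on the unit circle,
and hence off the origin by homogeneity.  This gives item (1).  In polar
coordinates, $\dot z=g(z)$ reads $\dot r=r^3a(\theta)$ and
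$\dot\theta=r^2b(\theta)$, where $a$ and $b$ tend uniformly to $5\cos2\theta-1$
and $1$ as $g\to f$.  For $g$ near $f$ we have $b>0$, so the forward orbit of
$(1,-1)$ is the spiral with radius
\[
    R_g(\theta)=\sqrt2\,
    \exp\int_{-\pi/4}^{\theta}\frac{a(s)}{b(s)}\dd s,
    \qquad\theta\geq-\pi/4.
\]
It tends to the origin by item (1).  As $g\to f$, we have $R_g\to R$ uniformly
on $[0,\pi/2]$.  By \eqref{eq:inside}, for $g$ near $f$ the inequality
$R_g(\theta)^2>180$ holds at all polar angles of the segment.  The proofs in
Subsections~\ref{sec:polynomial} and~\ref{sec:analytic} then apply with $g$ and
$R_g$ in place of $f$ and $R$.
\end{proof}

\section{Conclusion}

The theorem of Liu and Fitzsimmons follows from the position of one segment
relative to one orbit.  The Lyapunov inequality bounds a homogeneous candidate
on the segment by its value at $(1,-1)$, while the finite difference
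\eqref{eq:difference} forces it to exceed that value by a factor of at least
$(3/\e)^m$.  This comparison excludes homogeneous polynomial and local
real-analytic Lyapunov functions for \eqref{eq:field} and for all nearby
homogeneous cubic fields.

\begin{thebibliography}{99}

\bibitem{arnold}
V.~I. Arnold, ``Problems of present day mathematics, XVII (Dynamical systems
and differential equations),'' in \emph{Proc. Symp. Pure Math.}, vol.~28, 1976,
p.~59.

\bibitem{shevchenko}
I.~O. Shevchenko, J.~Liu, and X.~Liu, ``Global asymptotic stability of
homogeneous polynomial vector fields is undecidable,'' arXiv:2610.12434, 2026.

\bibitem{rosier}
L.~Rosier, ``Homogeneous Lyapunov function for homogeneous continuous vector
field,'' \emph{Systems Control Lett.}, vol.~19, no.~6, pp.~467--473, 1992.

\bibitem{aekRational}
A.~A. Ahmadi and B.~El~Khadir, ``On algebraic proofs of stability for
homogeneous vector fields,'' \emph{IEEE Trans. Autom. Control}, vol.~65, no.~1,
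pp.~325--332, 2020.

\bibitem{ahmadi}
A.~A. Ahmadi, ``On the difficulty of deciding asymptotic stability of cubic
homogeneous vector fields,'' in \emph{Proc. Amer. Control Conf.}, 2012,
arXiv:1112.0741.

\bibitem{ahmadiParrilo}
A.~A. Ahmadi and P.~A. Parrilo, ``Stability of polynomial differential
equations: Complexity and converse Lyapunov questions,'' arXiv:1308.6833, 2013.

\bibitem{bacciottiRosier}
A.~Bacciotti and L.~Rosier, \emph{Liapunov Functions and Stability in Control
Theory}, 2nd~ed. Springer, 2005.

\bibitem{akp}
A.~A. Ahmadi, M.~Krstic, and P.~A. Parrilo, ``A globally asymptotically stable
polynomial vector field with no polynomial Lyapunov function,'' in \emph{Proc.
50th IEEE Conf. Decision and Control and Eur. Control Conf.}, 2011,
pp.~7579--7580.

\bibitem{aekLocal}
A.~A. Ahmadi and B.~El~Khadir, ``A globally asymptotically stable polynomial
vector field with rational coefficients and no local polynomial Lyapunov
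function,'' \emph{Systems Control Lett.}, vol.~121, pp.~50--53, 2018.

\bibitem{lf}
J.~Liu and M.~Fitzsimmons, ``A globally asymptotically stable planar
homogeneous polynomial vector field with no polynomial Lyapunov function,''
arXiv:2607.16171, 2026.

\bibitem{rivlin}
T.~J. Rivlin, \emph{Chebyshev Polynomials: From Approximation Theory to Algebra
and Number Theory}, 2nd~ed. Wiley, 1990.

\bibitem{zzg}
Y.~Zhao, T.~Zhao, and T.~Gan, ``Limits of polynomial converse Lyapunov theory:
Global nonexistence and exponential degree complexity,'' arXiv:2612.03890,
2026.

\bibitem{khalil}
H.~K. Khalil, \emph{Nonlinear Systems}, 3rd~ed. Prentice Hall, 2002.

\end{thebibliography}

\end{document}
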